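\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Best finite approximations need not be uniform:\\
Gersho's conjecture fails in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r\ge1$ and every dimension $d\ge6$, a norm on $\R^d$ is constructed
for which the best finitely supported approximations of Lebesgue measure on the
unit cube, relative to the $L^r$-Kantorovich distance, do not have
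asymptotically equal weights. For this norm, and for all norms close to it,
Gersho's conjecture is false, no lattice is an optimal quantizer, the uniform
quantization coefficient exceeds the unconstrained one, and Zador's fixed-rate
and entropy-constrained constants differ. The norm is not Euclidean, but may be
taken smooth and strictly convex.
\end{abstract}

\noindent
{\bf Keywords.} Gersho's conjecture, best uniform approximation, quantization
coefficient, Kantorovich distance, translative tiling.

\noindent
{\bf MSC2020.} 60B10, 52C22, 94A34.

\section{Introduction}

Fix a norm on $\R^d$ and a number $r\ge1$. Denote by $d_r$ the associated
$L^r$-Kantorovich distance, and by $\lambda$ Lebesgue measure on $[0,1]^d$. For
points $x_1,\ldots,x_n\in\R^d$ and a probability vector $p$, write
$\delta_x^p=\sum_jp_j\delta_{x_j}$, and let $u_n=(n^{-1},\ldots,n^{-1})$. The
{\em quantization coefficient\/} and the {\em uniform quantization
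coefficient\/} of $\lambda$ are
$$
Q_r=\lim_{n\to\infty}n^{1/d}\min_{x,p}d_r(\lambda,\delta_x^p)\,,\qquad
Q_{r,u}=\liminf_{n\to\infty}n^{1/d}\min_{x}d_r(\lambda,\delta_x^{u_n})\,.
$$
By Zador's theorem \cite{Z}, \cite[Thm.6.2]{GL}, the first limit exists and is
positive for every norm, and it governs the asymptotic quantization error of
general probability measures on $\R^d$. Clearly $Q_r\le Q_{r,u}$.

In dimension one, Berger and Xu \cite{BX} computed both coefficients for
Benford's Law base $b$. Their formulae show that equal weights come at a price,
and that the price disappears as $b\downarrow1$, when the density becomes
constant. The central structural conjecture of quantization theory predicts that
for a constant density equal weights cost nothing in any dimension. Gersho
\cite{G} conjectured in 1979 that most cells of a best approximation of
$\lambda$ are asymptotically congruent to one space-filling polytope. In
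particular, the optimal weights should satisfy $\sum_j|p_j-n^{-1}|\to0$. Much of
high-resolution coding theory relies on this picture, including the expectation
that the fixed-rate and entropy-constrained constants agree \cite{GN}. The
identity $Q_r=Q_{r,u}$ has been conjectured separately by Quattrocchi
\cite[Conj.1.2]{Q}. Both conjectures were stated for the Euclidean norm. The
surrounding theory is commonly developed for arbitrary norms \cite{GL,Gr,YTG},
where the same questions arise.

The known results all point in the affirmative direction. The conjectures hold
on the line and in the Euclidean plane \cite{FT,Q}. In every dimension, optimal
weights are comparable to $n^{-1}$ up to constant factors; see \cite{GLP,Gr}. In
Euclidean $3$-space the best lattice is known \cite{BS,BCR}, though not whether
it is best overall. In high dimensions, lattices essentially attain Zador's
upper bound \cite{O}. It appears that no norm was known for which lattices, or
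equal weights, fail to be optimal.

This article provides such norms. Its main result, Theorem \ref{main}, says that
for all $r\ge1$ and $d\ge6$ there are a norm on $\R^d$ and an $\varepsilon>0$
such that, for every $n$, $x$ and $p$,
\begin{equation}\label{dich}
n^{1/d}d_r(\lambda,\delta_x^p)\ge Q_r+\varepsilon
\quad\mbox{or}\quad
\sum\nolimits_{j=1}^n|p_j-n^{-1}|\ge\varepsilon\,.
\end{equation}
Thus even the weak, equal-weights form of Gersho's conjecture fails. Further
consequences are collected in Corollary \ref{cons}. The Euclidean case is not
decided here.

The unit ball is a prism over a permutohedron, with thin slivers cut from some
of its vertical edges. Good approximations then resemble tilings by the prism,
whose columns may slide freely. Slivers of adjacent tiles repel each other. This
locks the columns into a non-lattice pattern with four types of tiles, and a
further set of much thinner slivers moves a little volume from some types to
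others. The main work is to show that neither defects nor elastic deformations
can undo this transfer. Enforcing a pattern by notches on a tile is a classical
idea; see \cite{GT} for a far-reaching use of a single, non-convex translational
tile. Combining local rigidity with averaging is familiar from crystallization
proofs such as \cite{Th}.

Section \ref{s2} restates the problem for periodic sets. Section \ref{s3}
describes the pattern, and Section \ref{s4} the norm. Section \ref{s5} shows
that nearly best approximations follow the pattern, and Section \ref{s6}
computes their weights and proves the main result. Section \ref{s7} discusses
its scope.

\section{Periodic configurations}\label{s2}

A {\em configuration\/} is a locally finite family $X$ of points in $\R^d$,
repetitions allowed, that is invariant under a lattice of translations. All
functions associated with $X$ share this invariance. For a function $F$ on $X$,
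denote by $\av{F}$ its mean over one period, and let
$\av{F;A}=\av{F\mathbf 1_A}$. For a function $\Phi$ on $\R^d$, denote by
$\cI(\Phi)$ its integral over one period, divided by the number of points in
that period. Thus $M=\cI(1)$ is the volume per point. Let
$$
D(x)=\min_{a\in X}\|x-a\|\,,\qquad
\Theta(x)=\sum_{a\in X}(1-\|x-a\|^r)_+-(1-D(x)^r)_+\ge0\,,
$$
and define the {\em energy\/} of $X$ as
\begin{equation}\label{energy}
E(X)=\cI(D^r-1)+\int_{\R^d}(1-\|x\|^r)_+\,{\rm d}x
=\cI\bigl((D^r-1)_+\bigr)+\cI(\Theta)\,.
\end{equation}
The last two terms measure the gaps and the overlaps of the unit balls centred
at $X$.

A {\em plan\/} is a translation-covariant family of measurable functions
$\psi_a\ge0$, $a\in X$, with $\sum_a\psi_a=1$; its {\em masses\/} are
$\omega_a=\int\psi_a$. Call $(X,\psi)$ a {\em balanced
$\varepsilon$-minimizer\/} if
\begin{gather}
E(X)/M\le E(X')/M'+\varepsilon\quad\mbox{for every configuration }X',\label{m1}\\
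\cI\Bigl(\sum\nolimits_a\psi_a\|\cdot-a\|^r-D^r\Bigr)\le\varepsilon M\,,\qquad
\av{|\omega_a-M|}\le\varepsilon M\,,\label{m2}
\end{gather}
where $M'$ is the volume per point of $X'$.

\begin{lem}\label{red}
If no balanced $\varepsilon'$-minimizer exists for some $\varepsilon'>0$, then
\eqref{dich} holds for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Using as atoms the points of a configuration in a large cube shows that
$\cI(D^r)/M\ge Q_r^rM^{r/d}$. Hence
$$
E(X)/M\ge Q_r^rM^{r/d}-1+M^{-1}\int(1-\|x\|^r)_+\,{\rm d}x\,.
$$
Let $M_0>0$ minimize the right-hand side. Suppose $\delta_x^p$ violates both
inequalities in \eqref{dich}. Dilate the cube, the atoms and an optimal coupling
by $(nM_0)^{1/d}$, and extend them periodically. This yields $(X,\psi)$ with
$M=M_0$ and $\cI(\sum_a\psi_a\|\cdot-a\|^r)/M\le(Q_r+\varepsilon)^rM_0^{r/d}$.
So \eqref{m1} and \eqref{m2} hold with $\varepsilon$ replaced by
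$\max\{\varepsilon,((Q_r+\varepsilon)^r-Q_r^r)M_0^{r/d}\}$, which is impossible
for small $\varepsilon$.
\end{proof}

\section{Tilings by a prism}\label{s3}

From now on $d=m+1$ with $m\ge5$. Points are written as
$x=(y,z)\in\R^m\times\R$, with {\em horizontal\/} part $y$ and {\em height\/}
$z$, and $\mathbf e=(0,1)$. The Euclidean norm is $|\cdot|$.

Let $e_0,\ldots,e_m\in\R^m$ be the vertices of a regular simplex centred at $0$,
scaled so that the lattice $\Lambda$ with basis $e_1,\ldots,e_m$ has covolume
$1$. Its Voronoi cell $P$ is a permutohedron. The following facts are standard
\cite[Ch.21]{CS}.

\begin{itemize}
\item[(P1)] Let $V$ consist of the vectors $e_S=\sum_{j\in S}e_j$ with
$\varnothing\ne S\subsetneq\{0,\ldots,m\}$. Then $P$ meets $P+k$, for
$0\ne k\in\Lambda$, precisely if $k\in V$, and the facets of $P$ are
$F_v=P\cap(P+v)$, $v\in V$. The number $|e_S|^2$ is proportional to
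$\#S\,(m+1-\#S)$. Facets meet only if the sets $S$ are nested. Their normals then
have positive inner product, so all dihedral angles exceed $\pi/2$.
\item[(P2)] The vertices $w$ of $P$ correspond to the orderings
$(j_0,\ldots,j_m)$ of $\{0,\ldots,m\}$. The cells containing $w$ are $P+k$ with
$k\in\Delta(w)=\{0,e_{j_0},e_{j_0}+e_{j_1},\ldots\}$. The set $\Delta(w)$
generates $\Lambda$ and is the vertex set of a simplex. These simplices and their
$\Lambda$-translates triangulate $\R^m$.
\end{itemize}
The vertices $w-k$, $k\in\Delta(w)$, correspond to the cyclic shifts of the
ordering, and $-w$ to its reversal; in particular $-w\notin w+\Lambda$. Call
$w,w'$ {\em related\/} if $w'\in\pm w+\Lambda$. The vertices of $F_{e_S}$ are
the orderings that begin with the elements of $S$. They fall into
$\frac12(\#S)!\,(m+1-\#S)!$ classes of related vertices.

Let $\ell_v(y)=2\,y\cdot v/|v|^2$, and
$$
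|y|_P=\max\nolimits_{v\in V}\ell_v(y)\,,\qquad \|x\|_0=\max\{|y|_P,2|z|\}\,.
$$
The unit ball of $\|\cdot\|_0$ is the prism $\Pi=P\times[-\frac12,\frac12]$,
which has volume $1$.

\begin{lem}\label{rigid}
If translates of $P$, among them $P$ itself, have disjoint interiors and cover a
neighbourhood of $P$, then they include $P+v$ for every $v\in V$.
\end{lem}

\begin{proof}
The facet $F_v$ overlaps, in positive $(m-1)$-volume, a facet $F'$ of another
translate $P'$, and $F'$ is a translate of $F_v$. If $F'\ne F_v$, then the
relative interior of $F'$ contains a relatively open piece of an $(m-2)$-face of
$P$. At a generic point of this piece, $P'$ occupies half of the full solid
angle and $P$ less than half. By (P1), every translate containing the point
occupies more than a quarter. These fractions cannot add up to $1$. Hence
$F'=F_v$ and $P'=P+v$.
\end{proof}

Call $T\subset\R^d$ a {\em tiling\/} if the prisms $t+\Pi$, $t\in T$, have
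disjoint interiors and cover $\R^d$. Its elements are {\em tiles}, and the
heights $z_t\pm\frac12$ are {\em junctions}. By Lemma \ref{rigid}, the tiles
crossing any level that is not a junction have their horizontal parts in one
coset of $\Lambda$. So for $t\in T$ and $k\in\Lambda$ there are tiles $s$ with
$y_s=y_t+k$ and $|z_s-z_t|<1$, and the {\em offset\/}
$\tau_k(t)=z_s-z_t\in\R/\Z$ is well-defined. If some offset is non-zero, then
two stacks of tiles interlace, so both continue indefinitely and every level is
crossed by a tile. In this case $T$ is {\em columnar}: up to translation,
$T=\{(k,z):k\in\Lambda,\ z\in f(k)\}$ for some $f:\Lambda\to\R/\Z$. These
arguments are local, so they also apply well inside a large ball that is tiled.

For $k=\sum_{j=1}^mk_je_j$, define $q(k)=(q_1,q_2)\in\{0,1\}^2$ by
$$
q_1\equiv k_1+k_2+k_5\,,\qquad q_2\equiv k_3+k_4+k_5\pmod2\,.
$$
The sublattice $\Lambda'=\{q=0\}$ contains $2\Lambda$, and it has the basis
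$$
\mathcal B=\{e_1+e_2,\ e_3+e_4,\ e_1+e_3+e_5,\ e_2+e_3+e_5,\ e_1+e_4+e_5,\
e_6,\ldots,e_m\}\subset V\,,
$$
since these vectors lie in $\Lambda'$ and have determinant $\pm4$. Let
$f_0:\Lambda\to\R/\Z$ be the homomorphism with $f_0(e_1)=f_0(e_3)=0$,
$f_0(e_5)=\frac14$, and $f_0(e_j)=\frac12$ for the other $j\ge1$. It does not
vanish on $\mathcal B$. Consider the following $m+4$ {\em rules}, each of the
form $\tau_v\in[\alpha_1,\alpha_2]$ with $v\in V$ and
$0<\alpha_1\le\alpha_2<1$:
\begin{gather*}
\tau_{e_1}\in[\tfrac18,\tfrac78]\,,\quad
\tau_{e_2}\in[\tfrac38,\tfrac58]\,,\quad
\tau_{e_3}\in[\tfrac1{16},\tfrac{15}{16}]\,,\quad
\tau_{e_4}\in[\tfrac7{16},\tfrac9{16}]\,,\\
\tau_v=f_0(v)\quad\forall v\in\mathcal B\,.
\end{gather*}
Denote by $T_*$ the columnar tiling with $f=f_0+\frac18q_1+\frac1{16}q_2$.

\begin{lem}\label{pattern}
All tiles of a tiling obey all rules if and only if the tiling is a translate of
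$T_*$.
\end{lem}

\begin{proof}
Clearly $T_*$ obeys the rules. Conversely, a tiling that obeys them is columnar,
and by the rules for $\mathcal B$, the difference $f-f_0$ is a function of $q$.
The first two rules say that changing $q_1$ changes $f-f_0$ by $\pm\frac18$, and
the next two that changing $q_2$ changes it by $\pm\frac1{16}$. The four
increments around the square $\{0,1\}^2$ add up to $0$ modulo $1$. This forces
$f-f_0={\rm const}\pm\frac18q_1\pm\frac1{16}q_2$, and a translation removes the
constant and the signs.
\end{proof}

The {\em type\/} of a tile $t\in T_*$ is $q(y_t)$. Tiles of equal type differ by
a translation that preserves $T_*$. For the types $(0,0),(0,1),(1,0),(1,1)$, the
offset $\tau_{e_5}$ equals $\frac7{16},\frac5{16},\frac3{16},\frac1{16}$,
respectively. Note also that all heights in $T_*$ lie in $\frac1{16}\Z$, and that
$\tau_{e_j}$ never vanishes for $j=1,\ldots,m$.

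\section{The norm}\label{s4}

Below, $C$ and $c$ denote positive constants that depend only on $m$ and $r$,
unless stated otherwise. The construction has two parameters: $\beta\in(0,1]$,
to be fixed in Proposition \ref{structure}, and $\eta>0$, which is small
depending on $\beta$. All limits refer to $\eta\to0$.

For a vertex $w$ of $P$, let $\bar\ell_w$ be the mean of the $m$ functionals
$\ell_v$ with $w\in F_v$. On $P$ it attains its maximum $1$ only at $w$. The
{\em cut\/} $(w,\alpha,\rho)$, with $0<\alpha<1$ and small $\rho>0$, is the linear
functional
$$
\phi(x)=\bar\ell_w(y)+\rho\bigl(z-(\tfrac12-\alpha)\bar\ell_w(y)\bigr)\,.
$$
The condition $|\phi|\le1$ removes from $\Pi$ a sliver of volume $O(\rho^m)$
along the {\em arc\/} $\{w\}\times(\frac12-\alpha,\frac12]$, and its mirror
image at the lower end of the edge over $-w$. If the cut is {\em active\/} at
$x$, that is, if $\phi(x)>\|x\|_0$, then
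\begin{equation}\label{active}
\bigl|y-\|x\|_0w\bigr|\le C\rho\|x\|_0\,,\quad
z>(\tfrac12-\alpha-C\rho)\|x\|_0\,,\quad \phi(x)\le(1+C\rho)\|x\|_0\,.
\end{equation}

Let $w_*\in F_{e_5}$ be a vertex, with ordering $(5,j_1,\ldots,j_m)$. Let $H$ be
the dihedral group of the cycle $(j_2,j_1,j_3,\ldots,j_m)$. It acts orthogonally
on $\R^m$ by permuting the $e_j$, and preserves $\Lambda$, $P$ and $e_5$. It does
not contain the reversal of $(j_1,\ldots,j_m)$, which maps the neighbours
$j_1,j_3$ to non-neighbours. So the $2m$ vertices $Aw_*$, $A\in H$, are pairwise
unrelated. Any two of the basis vectors $e_j$, $j\ne5$, are interchanged by some
element of $H$, and therefore
\begin{equation}\label{noskew}
\mbox{every $H$-invariant skew bilinear form on $\R^m$ is zero.}
\end{equation}

Next, for each rule $\tau_v\in[\alpha_1,\alpha_2]$ choose a vertex $w\in F_v$, in
such a way that these vertices and the $Aw_*$ are all pairwise unrelated. This
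can be done greedily. Treat first the three rules with $\#S=3$, for which there
are $3(m-2)!\ge2m+3$ classes to choose from. For each of the others there are at
least $(m-1)!\ge3m+4$. Now define the following cuts.
\begin{itemize}
\item For each rule, a {\em lock}: the cuts $(w,1-\alpha_2-\sqrt\eta,\eta)$ and
$(w-v,\alpha_1-\sqrt\eta,\eta)$.
\item For each $A\in H$, a {\em switch}: the cuts $(Aw_*-e_5,\frac18,\eta)$ and
$(Aw_*,\frac1{32},\beta\eta)$.
\end{itemize}
The last-named cuts are {\em small}, and all others are {\em large}. Put
$$
\|x\|'=\max\{\|x\|_0,\ |\phi(x)|:\phi\mbox{ large}\}\,,\qquad
\|x\|=\max\{\|x\|',\ |\phi(x)|:\phi\mbox{ small}\}\,.
$$
The norm $\|\cdot\|$ is the desired one, and $E$, $D$, $\Theta$ always refer to
it. The distances to $X$ in the other two norms are $D_0\le D'$.

In a columnar tiling, at most two of the $m+1$ columns around any vertical edge
are cut there. They belong to one lock or one switch, or to its mirror image, and
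are of the form $k$, $k+v$. Let $\tau$ be the offset of column $k+v$ against
column $k$. The following descriptions hold modulo $1$, up to a shift or
reflection of heights.
\begin{itemize}
\item[(L)] For a lock, the two arcs tend to $(\alpha_2-1,0)$ and
$(\tau-\alpha_1,\tau)$ as $\eta\to0$. These are disjoint precisely if $\tau$
obeys the rule. In that case the actual arcs are at least $\sqrt\eta$ apart.
\item[(S)] For a switch, the small arc is $(-\frac1{32},0)$ and the large arc is
$(\tau-\frac18,\tau)$. In $T_*$ there are two possibilities. If
$q(k)=(1,1)$, then $\tau=\frac1{16}$, the small arc lies inside the large one at
distance at least $\frac1{32}$ from its ends, and the switch is {\em on}.
Otherwise the arcs are at least $\frac1{16}$ apart, and it is {\em off}.
\end{itemize}

To split the energy of a configuration $X$, let $\nu(x)$ be the number of prisms
$a+\Pi$ containing $x$, let $D'_a(x)=\min_{b\ne a}\|x-b\|'$, and define
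\begin{gather*}
\Psi=(D_0^r-1)_++\Theta\,,\qquad
h_a=\int_{a+\Pi}\frac{(D'^{\,r}-1)_+}{\nu}\,,\\
g_a=\int_{\R^d}\Bigl(\bigl(\min\{\|x-a\|,D_a'\}^r-1\bigr)_+-(D'^{\,r}-1)_+\Bigr)
\,{\rm d}x\,.
\end{gather*}
All three are non-negative. The integrand of $g_a$ vanishes unless $a$ is the
unique $\|\cdot\|'$-nearest point to $x$, and $(D_0^r-1)_+$ vanishes on the
prisms. Hence by \eqref{energy},
\begin{equation}\label{split}
E(X)\ge\av{h_a}+\av{g_a}+\cI(\Psi)\,.
\end{equation}
Denote by $g^{(q)}$ the value of $g_t$ for a tile $t\in T_*$ of type $q$, and let
$$
g_*=\frac14\sum\nolimits_qg^{(q)}\,,\qquad
h_*=\int_\Pi\bigl(\min\{\|x\|',2-\|x\|_0\}^r-1\bigr)_+\,{\rm d}x=O(\eta^{m+1})\,.
$$

\begin{lem}\label{ideal}
$E(T_*)=h_*+g_*$.
\end{lem}

\begin{proof}
For $T_*$ one has $\Psi=0$, and near any point at most one of the adjacent tiles
has an active small cut. So equality holds in \eqref{split}, and it remains to
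show $h_t=h_*$. Translate $t$ to $0$, and let $x\in\Pi$ with $\|x\|'>1$. Every
other tile $s$ satisfies $\|x-s\|'\ge\|s\|_0-\|x\|_0\ge2-\|x\|_0$. The point
$x/\|x\|_0$ lies in some other prism $s+\Pi$, and then
$\|x-s\|_0\le2-\|x\|_0$. By \eqref{active}, $x$ is within $C\eta$ of a large arc
of the tile $0$. By (L), it is then not within $C\eta$ of a large arc of $s$, so
$\|x-s\|'=\|x-s\|_0$. Thus $D'(x)=\min\{\|x\|',2-\|x\|_0\}$.
\end{proof}

\section{Nearly best approximations}\label{s5}

Fix a constant $R$ much larger than the diameter of $\Pi$. Let
$\cK\subset\Lambda$ consist of the vertices of all simplices in (P2) that meet
$\{|y|<R\}$. For $a\in X$ let
$$
\mu_a=\min\Bigl\{1,\int_{|x-a|\le10R}\Psi\Bigr\}\,.
$$
There is a constant $\theta>0$ with
\begin{equation}\label{mu}
4\theta\av{\mu_a}\le\cI(\Psi)\,.
\end{equation}
Indeed, divide space into small cubes of fixed size. On a cube containing
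$j\ge2$ points of $X$ the integral of $\Theta$ is at least $cj$, and the balls of
radius $10R$ around the remaining points have bounded multiplicity.

If $\mu_a\to0$ and $\eta\to0$ along a sequence, then a subsequence of $X-a$
converges, point by point, to a tiling of the ball of radius $8R$. For the term
$\Theta$ excludes overlapping prisms in the limit, and $(D_0^r-1)_+$ excludes
gaps.

Suppose $X-a$ is close to such a tiling. Consider two tiles that share a piece of
a facet of size at least $c$, and let $b,b'$ be the corresponding points of $X$.
Let $\ell$ be the functional of that facet, so $\ell=\ell_v$ or $\ell=2z$. Then
\begin{equation}\label{facet}
|\ell(b'-b)-2|\le C\sqrt{\mu_a}\,.
\end{equation}
To see this, put $\delta=\ell(b'-b)-2$. Near the middle of the common piece, no
cut is active, no third point is within distance $1+c$, and the distances to $b$
and $b'$ are $\ell(x-b)$ and $\ell(b'-x)$, with sum $2+\delta$. On a slab of
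thickness $c|\delta|$ both exceed $1+\delta/4$ (if $\delta>0$), or both are less
than $1-|\delta|/4$ (if $\delta<0$). There $\Psi\ge c|\delta|$, so
$\mu_a\ge c\delta^2$.

\begin{lem}\label{slice}
Let $|z|\le2R$ and $\delta>0$. Let $T$ be a tiling of the ball of radius $8R$
that contains tiles $(k,z_k)$ with $|z_k-z|\le\frac12-\delta$ for all $k\in\cK$.
If $X-a$ is close enough to $T$, then its corresponding points have horizontal
parts $k+u_k$ with
$$
u_k=u_0+\Omega k+O(\mu_a^{1/2})\,,\qquad |\Omega|=O(\mu_a^{1/3})\,,
$$
for some skew matrix $\Omega$. Here the constants depend on $\delta$.
\end{lem}

\begin{proof}
By \eqref{facet}, $(l-k)\cdot(u_l-u_k)=O(\mu_a^{1/2})$ along all edges of the
simplices. If all these products vanish, then $u$ is an infinitesimal rigid
motion on each simplex, and the motions of two simplices with a common facet
agree. The first claim thus follows by finite-dimensional linear algebra.

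Let $0,v,v'$ be vertices of one simplex. For distinct $k,l$ among them, put
$$
J_{kl}(y)=|l-k|^2\bigl(\ell_{l-k}(y-k-u_k)-1\bigr)
=|y-k|^2-|y-l|^2-2(l-k)\cdot u_k\,.
$$
The two cyclic sums $J_{0v}+J_{vv'}+J_{v'0}$ and $J_{0v'}+J_{v'v}+J_{v0}$ are
constant in $y$, and equal $\mp2v'\cdot\Omega v+O(\mu_a^{1/2})$. Suppose one of
them equals $\varsigma>0$. Then its three terms all exceed $\varsigma/4$ on a set
of volume $c\varsigma^2$, near the middle of the $(m-2)$-face common to the three
cells and near height $z$. On this set $D_0\ge1+c\varsigma$, so
$\mu_a\ge c\varsigma^3$. Hence $v'\cdot\Omega v=O(\mu_a^{1/3})$ for all $v,v'$ in
a basis.
\end{proof}

Fix a small constant $\varepsilon_0>0$, and then a much smaller
$\varepsilon_1>0$. Call $a\in X$ {\em regular\/} if $\mu_a\le\varepsilon_1$. Call
it {\em good}, with {\em model\/} $t\in T_*$, if it is regular and, for every
$s\in T_*$ with $y_s-y_t\in\cK$ and $|z_s-z_t|\le R$, there is $a_s\in X$ with
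$$
a_s-a=s-t+\bigl(u_a(s),\sigma_a(s)\bigr)\,,\qquad
|u_a(s)|,\,|\sigma_a(s)|\le\varepsilon_0\,.
$$
The offset $\tau_{e_5}$ determines the type of $t$, which is called the type of
$a$. Put $\bar\sigma_a=\max_s|\sigma_a(s)|$. Points that are not good are {\em
bad}, and $B$ denotes their proportion. Pick $s$ of another type. The map
$a\mapsto a_s$ is injective, and $a_s$ is either bad or has the type of $s$. So
the proportions of the four types differ by at most $B$, and
\begin{equation}\label{types}
\mbox{each type has proportion between $\tfrac14-B$ and $\tfrac14+B$.}
\end{equation}

\begin{lem}\label{good}
Let $a$ be good. Then each $a_s$ has neighbours
$a_s^\pm=a_s\pm\mathbf e+O(\mu_a^{1/2})$ in $X$. All these points lie within
$C\mu_a^{1/2}$ of a set
$$
T(\Omega)=a+\{(k+\Omega k,z):k\in\Lambda,\ z\in f(k)\}\,,
$$
where $\Omega$ is skew, $|\Omega|\le C\mu_a^{1/3}$, $f(0)=0$, and on $\cK$ the
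function $f$ is within $\bar\sigma_a$ of the offsets of the model. There are no
other points of $X$ within distance $R/2$ of $a$.
\end{lem}

\begin{proof}
Since $\varepsilon_1$ is small, $X-a$ is close to a tiling of the ball of radius
$8R$. This tiling has $\tau_{e_1}(0)\ne0$, so it is columnar. Apply Lemma
\ref{slice} at the heights $z\in\frac1{32}+\frac1{16}\Z$ with $|z|\le R+3$. Two
consecutive levels meet the same tiles, except in columns with a junction in
between. If column $k$ has such a junction, then the columns $k\pm e_j$, $j\ge1$,
do not. So the unchanged columns span $\R^m$ affinely, and the rigid motions of
consecutive levels agree up to $O(\mu_a^{1/2})$. The vertical spacings are
$1+O(\mu_a^{1/2})$ by \eqref{facet}.
\end{proof}

The next lemma shows that $h_*$ is essentially the least possible value of $h_a$,
and that it is attained only if the rules are obeyed.

\begin{lem}\label{holes}
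{\rm(i)} If $a$ is good, then $h_a\ge h_*-C\eta^m\mu_a^{1/2}$.

{\rm(ii)} Along a sequence, let $\mu_a=O(\eta^{m+1})$, and let $X-a$ converge to
a tiling $T$ of the ball of radius $8R$. Then
$\liminf\eta^{-m-1}(h_a-h_*)\ge0$. The inequality is strict if the tile $0$ of
$T$ violates a rule.
\end{lem}

\begin{proof}
Assume $a=0$.

(i) For $v\in V$ one has $\ell_v(v+\Omega v)=2$, and $|k|_P>2$ for all other
non-zero $k\in\Lambda$. So Lemma \ref{good} gives $\|b\|_0\ge2-\delta$ for all
$b\ne a$, where $\delta=C\mu_a^{1/2}$. Thus $\nu=1$ on $\{\|x\|_0<1-\delta\}$, and
$D'\ge\min\{\|x\|',2-\delta-\|x\|_0\}$. The integrand of $h_*$ is $O(\eta)$, and
is supported on slivers of volume $O(\eta^m)$. Their part with
$\|x\|_0\ge1-\delta$ has volume $O(\eta^{m-1}\delta)$. The claim follows.

(ii) Fix a height $|z|<\frac12$ that is not a junction of $T$, and let $b_v$ be
the point of $X$ corresponding to the tile $(v,\cdot)$ that crosses this level.
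By Lemma \ref{slice} its horizontal part is $v+o(\eta)$. Therefore
\begin{equation}\label{nb}
\|x-b_v\|'\ge2-\ell_v(y)-o(\eta)
\end{equation}
for $x=(y,z)\in\Pi$, while all other points of $X\setminus\{a\}$ stay at a
distance from $x$ bounded away from $1$. As in (i), the slice at height $z$
contributes to $h_a$ at least as much as to $h_*$, up to $o(\eta^{m+1})$. Each
slice of $h_*$ is $O(\eta^{m+1})$, so Fatou's lemma gives the first claim.

Suppose that the rule of a lock at $w\in F_v$ is violated. By (L), there is an
interval of heights $z$ interior to the limiting arcs of both $a$ and $b_v$. For
such $z$ let $y=w+\eta Y$, where $Y$ ranges over a small ball close to $0$ on
which $0>\ell_v(Y)>\ell_{v'}(Y)$ for all $v'\in\Delta(w)\setminus\{0,v\}$. Then
$2-\|x\|_0=1-\eta\ell_v(Y)$. The distances from $x$ to $a$ and to $b_v$ exceed
this number by a fixed multiple of $\eta$, because of their cuts. So do the
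distances to the $b_{v'}$, by \eqref{nb}. The slice therefore gains a fixed
multiple of $\eta^{m+1}$.
\end{proof}

\begin{lem}\label{switch}
There is $\beta_0>0$ such that, for $\beta\le\beta_0$, one has
$g^{(q)}\le C(\beta\eta)^{m+1}$, and every good $a$ of type $q$ with
$\mu_a\le(\beta\eta)^3$ satisfies
$$
g_a\ge g^{(q)}-C\eta^m\mu_a^{1/2}-C\eta^{m-1}\mu_a^{2/3}\,.
$$
\end{lem}

\begin{proof}
Assume $a=0$ and write $\rho=\beta\eta$. Near $a$, both $X$ and the set
$T(\Omega)$ of Lemma \ref{good} are within $C\rho$ of the tiling $T(0)$. For any
of these three sets, consider a point $x$ where the integrand of $g_a$ is
positive. Then $a$ is the unique $\|\cdot\|'$-nearest point to $x$, $\|x\|>1$,
and a small cut of $a$ is active at $x$, say the upper one at $w$. By
\eqref{active}, $y=\|x\|_0w+O(\rho)$ and $\|x\|_0\ge1-C\rho$.

Just beyond $w$, the ray through $w$ runs in $P+k$, where $k$ is a point of
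$\Delta(w)$ farthest from $0$. By (P1), $k\ne e_5$, so column $k$ is not cut
here. If $\|x\|_0-1$ is small, this column therefore has a point within distance
$1+C\rho$ of $x$. As the set where $a$ is nearest is star-shaped, it follows that
$\|x\|_0\le1+C\rho$ in any case. Thus the integrand is supported within $C\rho$
of the small arcs, on a set of volume $O(\rho^m)$. It is $O(\rho)$, which gives
the bound on $g^{(q)}$. It is also Lipschitz in the positions of the points, so
replacing $X$ by $T(\Omega)$ changes $g_a$ by at most $C\eta^m\mu_a^{1/2}$.

Near the upper small arcs, the large cut of column $e_5$ is inactive if the
switches are off in the model. If they are on, then by (S) that column is at
distance at least $1+\eta/64-C\rho$. For small $\beta$ this exceeds the distance
to column $k$, so column $e_5$ may be deleted. Only $\max\{D'_a,1\}$ matters, so
each remaining column $l\ne0$ may be replaced by the function
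$|y-l-\Omega l|_P$. Hence the $2m$ upper small cuts together contribute an amount
$G(\Omega)$ that depends on the offsets only through the state, on or off, of the
model. By construction, $G(A\Omega A^{-1})=G(\Omega)$ for all $A\in H$.

Near each arc, the integrand is built by maxima, minima and $r$-th powers from
finitely many functions that are affine in $x$ and in $\Omega$. These are the
functions $\ell_{l'-l}(y-l-\Omega l)$ with $l,l'\in\Delta(w)$, the cut, and $1$,
$2z$, $2-2z$. Because $\Delta(w)$ is affinely independent, their gradients in $x$
differ pairwise by at least $c$. Outside a set of volume $O(\rho^{m-1}|\Omega|)$,
they are thus ordered in the same way for $\Omega$ as for $0$. Consequently
$$
G(\Omega)=G(0)+L(\Omega)+O(\eta^{m-1}|\Omega|^2)
$$
with $L$ linear. This $L$ is $H$-invariant, so $L=0$ by \eqref{noskew}. The
lower small cuts are treated alike, and the two values at $\Omega=0$ add up to
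$g^{(q)}$.
\end{proof}

\begin{prp}\label{structure}
There is $\beta\in(0,\beta_0]$ such that, uniformly over all $X$ that satisfy
\eqref{m1} with $\varepsilon\le\eta^{2m}$,
$$
\av{\mu_a}=O(\eta^{2m})\,,\quad B=O(\eta^{m-1})\,,\quad
\av{\bar\sigma_a;\,a\mbox{\rm\ good}}=o(1)\,,\quad M=O(1)\,.
$$
\end{prp}

\begin{proof}
Put $\xi_a=h_a-h_*+\theta\mu_a$. By Lemma \ref{holes}(i),
$\xi_a\ge-C\eta^{2m}$ for good $a$. For all $a$, uniformly,
$\xi_a\ge-o(\eta^{m+1})$: if $\xi_a<0$ then $\mu_a=O(\eta^{m+1})$, and Lemma
\ref{holes}(ii) applies along subsequences. Let $N(\kappa)$ be the proportion of
points with $\xi_a\ge\kappa\eta^{m+1}$. Then for each $\kappa>0$,
\begin{equation}\label{e1}
\av{\xi_a}\ge\kappa\eta^{m+1}N(\kappa)-C\eta^{2m}-o(\eta^{m+1})B\,.
\end{equation}

{\em Claim.} For each $\delta\in(0,\varepsilon_0]$ there are
$\kappa_\delta,C_\delta>0$, independent of $\beta$, such that for small $\eta$ the
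points that are bad, or good with $\bar\sigma_a>\delta$, have proportion at most
$C_\delta N(\kappa_\delta)$.

To prove this, it suffices to find $\kappa_\delta$ such that each of these points
is within distance $1/\kappa_\delta$ of a point $b$ with
$\xi_b\ge\kappa_\delta\eta^{m+1}$. Indeed, those of them that are not themselves
such a point $b$ have small $\mu_a$, and so are uniformly separated. If no such
$\kappa_\delta$ exists, there is a sequence of these points $a$, with $\eta\to0$,
such that $\xi_b\le o(\eta^{m+1})$ for all $b$ in larger and larger balls around
$a$. Then $\mu_b=O(\eta^{m+1})$ for these $b$, and a subsequence of $X-a$
converges to a tiling of $\R^d$. By Lemma \ref{holes}(ii) it obeys all rules, so
it is a translate of $T_*$ by Lemma \ref{pattern}. But then $a$ is eventually
good with $\bar\sigma_a\le\delta$, a contradiction. This proves the claim.

Next, every good $a$ of type $q$ satisfies
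$g_a+\theta\mu_a\ge g^{(q)}-C\eta^{2m}$. For $\mu_a\le(\beta\eta)^3$ this follows
from Lemma \ref{switch} and Young's inequality, since $3(m-1)\ge2m$. Otherwise
$\theta\mu_a\ge g^{(q)}$. As $g_a\ge0$ for bad $a$, \eqref{types} gives
\begin{equation}\label{e2}
\av{g_a+\theta\mu_a}\ge g_*-C\eta^{2m}-C(\beta\eta)^{m+1}B\,.
\end{equation}

For an upper bound on $E(X)$, note that $\{D_0\le1+\delta\}$ has volume at most
$(1+\delta)^d$ per point, and that $\Psi\ge\delta$ outside this set. With
$\delta=\eta^{m-1}$,
\begin{equation}\label{e3}
M\le1+C\eta^{m-1}+\eta^{1-m}\cI(\Psi)\,.
\end{equation}
By \eqref{m1} with $X'=T_*$, and Lemma \ref{ideal},
$$
E(X)\le M(h_*+g_*+\eta^{2m})\le h_*+g_*+C\eta^{2m}+C\eta^2\cI(\Psi)\,.
$$
Combining this with \eqref{split}, \eqref{mu}, \eqref{e1} and \eqref{e2} yields,
for every $\kappa>0$,
\begin{equation}\label{e4}
\kappa\eta^{m+1}N(\kappa)+\tfrac14\cI(\Psi)\le
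C\eta^{2m}+\bigl(C\beta^{m+1}+o(1)\bigr)\eta^{m+1}B\,.
\end{equation}
Take $\kappa=\kappa_{\varepsilon_0}$, so that $B\le C_{\varepsilon_0}N(\kappa)$,
and fix $\beta$ with $C\,C_{\varepsilon_0}\beta^{m+1}<\kappa/2$. Then \eqref{e4}
gives $B=O(\eta^{m-1})$ and $\cI(\Psi)=O(\eta^{2m})$. The bounds on $\av{\mu_a}$
and $M$ follow from \eqref{mu} and \eqref{e3}. Finally, \eqref{e4} now shows that
$N(\kappa)\to0$ for every $\kappa>0$, and the claim gives the assertion about
$\bar\sigma_a$.
\end{proof}

\section{The weights}\label{s6}

Let $\beta$ be fixed as in Proposition \ref{structure}. The nearest-neighbour
cell of $a$ lies between
\begin{align*}
\cV_a^-&=\{x:\|x-b\|>\|x-a\|+\eta^{2m}\ \ \forall b\ne a\}\,,\\
\cV_a^+&=\{x:\|x-a\|\le D(x)+\eta^{2m}\}\,.
\end{align*}
For a point $a$ with upper neighbour $a^+$, let $\gamma(a)=z_{a^+}-z_a-1$. For
good $a$ with model $t$, define
$$
L_a=\frac{\gamma(a)+\gamma(a^-)}2+\sum_{v\in V}\frac{{\rm vol}_{m-1}F_v}{2|v|}
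\sum_{s:\,y_s=y_t+v}\bigl(1-|z_s-z_t|\bigr)_+\,v\cdot u_a(s)\,.
$$
This is the first-order change in volume caused by the displacements. By Lemma
\ref{good} and the skewness of $\Omega$, each term is $O(\mu_a^{1/2})$.

\begin{lem}\label{volume}
There are four numbers $Y_q$, independent of $\eta$ and not all equal, such that
every good $a$ of type $q$ satisfies
$$
{\rm vol}\,\cV_a^\pm=1+L_a+(Y_q+\epsilon_a^\pm)\eta^m
+O\bigl(\mu_a^{2/3}+\bar\sigma_a\mu_a^{1/2}\bigr)\,.
$$
Here $\epsilon_a^\pm$ is bounded, and tends to $0$ as $\eta,\bar\sigma_a\to0$
with $\mu_a\le\eta^4$.
\end{lem}

\begin{proof}
Assume $a=0$, and put $\delta=\mu_a^{1/3}+\eta^{2m}$. Near $a$, the set $X$ is
within $C\delta$ of the tiling $T(0)$. The sets $\cV_a^\pm$ differ from $\Pi$
only within $C\delta$ of $\partial\Pi$, or within $C\eta$ of a vertical edge.

The part within $C\delta$ of the $(d-2)$-faces of tiles has volume
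$O(\delta^2)$. Away from these faces and from the vertical edges, only two points
compete, and their distances are facet functionals. There the boundary of
$\cV_a^\pm$ is within $O(\eta^{2m})$ of the plane midway between the two facets.
The contact over $F_v$ with the tile $s$ has height
$(1-|z_s-z_t|)_++O(\bar\sigma_a)$. So this part contributes
$L_a+O(\delta^2+\bar\sigma_a\mu_a^{1/2}+\eta^{m-1}\mu_a^{1/2})$, which accounts
for $L_a$ and stays within the stated errors.

The part within $C\eta$ of the vertical edges has volume $O(\eta^m)$. To evaluate
it, let $\mu_a\le\eta^4$, so that $\delta=o(\eta)$, and let $\bar\sigma_a\to0$.
Fix a height $z$ that is not a junction in the model, and write $y=w+\eta Y$. The
distance to column $k\in\Delta(w)$ is then $1+\eta G_k^b(Y)+o(\eta)$, where
$$
G_k(Y)=\max_{l\in\Delta(w)\setminus\{k\}}\ell_{l-k}(Y)\,,\qquad
G_k^b=\max\{G_k,\ \bar\ell_{w-k}+b\}\,.
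$$
The {\em depth\/} $b$ is positive on the limiting arc of a cut of that column,
and zero otherwise. All gradients of $G_k^b$ are non-zero, non-negative
combinations of the vectors $l-k$. By affine independence they differ from those
of every other column, so ties form a null set. Say that a column {\em wins\/}
where its function is smallest. The cuts change the winner only on a bounded set
of $Y$. By dominated convergence, the contribution in question is
$(Y_q+o(1))\eta^m$, where $Y_q$ is the signed change in the volume won by column
$0$, integrated over $|z|<\frac12$ and summed over $w$.

If a single column is cut, the changes depend only on its depth, and add up to
zero over $\Delta(w)$. Every column occupies each position in each
$\Lambda$-class of simplices exactly once, and $z$ runs through a full period. So
if the effects of different cuts were additive, all $Y_q$ would vanish. Hence
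$Y_q$ is the total deviation from additivity, at heights where two columns have
positive depth. By (L) and (S), this happens in $T_*$ only at switches that are
on. The deviations also add up to zero over $\Delta(w)$, so $\sum_qY_q=0$.

Consider a switch that is on. Let $k_1$ carry the small cut, of depth
$b\le\beta$, and $k_2$ the large one. These columns have types $(1,1)$ and
$(0,0)$, in some order. Let $k$ be any third column of the simplex. As in the
proof of Lemma \ref{switch}, the small cut changes the winner only for
$|Y|\le C\beta$, where the deeply cut column $k_2$ cannot win (decrease $\beta_0$
if necessary). So the small cut transfers to column $k$ the set
$$
Z=\bigl\{G_{k_1}<G_k<G_{k_1}^b\,,\ \ G_k<G_l\ \ \forall l\ne k_1,k_2,k\bigr\}\,.
$$
Without the large cut it would transfer only $Z\cap\{G_k<G_{k_2}\}$. The
deviation for column $k$ is therefore the volume of $Z\cap\{G_{k_2}<G_k\}$.

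This volume is positive. Indeed, the differences $|y-l|^2-|y-k_1|^2$ can be
prescribed freely. Choose them positive and small, the one for $k_2$ much smaller
than the one for $k$, and the latter much smaller than all others. Then
$G_{k_1}<0<G_{k_2}<G_k<G_l$ for the remaining $l$, and $G_k<G_{k_1}^b$.

Columns of types $(1,0)$ and $(0,1)$ thus receive only non-negative deviations.
Since $\Delta(w)$ generates $\Lambda$, the simplex contains such a column. So
$Y_{(1,0)}+Y_{(0,1)}>0=\sum_qY_q$, and the $Y_q$ are not all equal.
\end{proof}

The displacements are of the same order $\eta^m$ as the differences just found.
On average, however, they affect all types alike. Write $\av{\,\cdot\,;q}$ for
the mean restricted to good points of type $q$.

\begin{lem}\label{average}
Under the hypothesis of Proposition \ref{structure}, the four numbers
$\av{L_a;q}$ are $O(\eta^m)$, and they agree up to $o(\eta^m)$.
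\end{lem}

\begin{proof}
The first claim holds because $L_a=O(\mu_a^{1/2})$. Write $\approx$ for equality
up to $o(\eta^m)$. By Proposition \ref{structure} and H\"older's inequality,
\begin{equation}\label{hold}
\av{\mu_a^{1/2};A}\approx0\quad\mbox{if $A$ has proportion $o(1)$},\qquad
\av{\mu_a^{1/3};A}\approx0\quad\mbox{if it has proportion $O(B)$}.
\end{equation}
(The second mean is $O(\eta^{(4m-2)/3})$.) For tiles $s,t\in T_*$ within distance
$R/2$, the map $a\mapsto a_s$ is a bijection from the good points with model $t$
to those with model $s$, apart from a proportion $O(B)$.

{\em Horizontal terms.} Let $U(t,s)=\av{u_a(s);q(y_t)}$, using the model $t$. This
is invariant under the translations preserving $T_*$, among them $\mathbf e$.
Since $u_a(s')=u_a(s)+u_{a_s}(s')$ and $u_a(s)=O(\mu_a^{1/3})$, \eqref{hold}
gives
$$
U(t,s')\approx U(t,s)+U(s,s')\,.
$$
It follows that $U(t,t+\mathbf e)\approx\zeta$ for one vector $\zeta$ and all $t$.
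Hence $U(t,s)-(z_s-z_t)\zeta\approx W(y_t,y_s)$, where $W$ depends only on the
columns, is $\Lambda'$-invariant, and is additive up to $o(\eta^m)$. Within one
column, the weights $(1-|z_s-z_t|)_+$ add up to $1$ and give $z_s-z_t$ mean zero.
So, with $k=y_t$, the terms $v$ and $-v$ contribute to $\av{L_a;q(k)}$ a fixed
multiple of
$$
v\cdot W(k,k+v)-v\cdot W(k,k-v)\approx v\cdot W(k-v,k+v)\,.
$$
For a nearby column $l$, because $2v\in\Lambda'$,
$$
W(k-v,k+v)-W(l-v,l+v)\approx W(k-v,l-v)-W(k+v,l+v)\approx0\,.
$$
Thus the horizontal terms do not depend on the type.

{\em Vertical terms.} By \eqref{hold}, $\av{\gamma(a^-);q}\approx\av{\gamma(a);q}$.
Let $t,s$ be nearby tiles of types $q,q'$. Let $\chi$ be a Lipschitz function
equal to $1$ on $[0,\varepsilon_0/3]$ and to $0$ on $[\varepsilon_0/2,\infty)$.
Put $\varphi(a)=\sigma_a(s)\chi(\bar\sigma_a)$ for good $a$ with model $t$, and
$\varphi(a)=0$ for all other points. The map $a\mapsto a^+$ is injective on good
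points. Every point with $\varphi\ne0$ is the image of a good point of type $q$,
unless its lower neighbour is irregular. Irregular points have proportion
$O(\eta^{2m})$, so
$$
\av{\varphi(a^+)-\varphi(a);q}\approx0\,.
$$
If $a$ is good of type $q$ and $a^+$ is regular, then by Lemma \ref{good} this
difference is $O(\mu_a^{1/2})$. It equals $\gamma(a_s)-\gamma(a)$ whenever
$\bar\sigma_a\le\varepsilon_0/4$, which fails only for a proportion $o(1)$.
Therefore \eqref{hold} gives
$\av{\gamma(a);q}\approx\av{\gamma(a_s);q}\approx\av{\gamma(a);q'}$.
\end{proof}

\begin{theorem}\label{main}
Let $r\ge1$ and $d\ge6$. There exist a polyhedral norm on $\R^d$ and
$\varepsilon>0$ such that, for every $n\ge1$, all $x_1,\ldots,x_n\in\R^d$ and
every probability vector $p$,
$$
n^{1/d}d_r(\lambda,\delta_x^p)\ge Q_r+\varepsilon
\quad\mbox{or}\quad
\sum\nolimits_{j=1}^n|p_j-n^{-1}|\ge\varepsilon\,.
$$
The same holds, with a smaller $\varepsilon$, for every norm sufficiently close
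to this one.
\end{theorem}

\begin{proof}
By Lemma \ref{red}, it suffices to show that for small $\eta$ the norm
$\|\cdot\|$ admits no balanced $\eta^{2m(r+1)}$-minimizer. Suppose that such
minimizers $(X,\psi)$ exist for a sequence $\eta\to0$. Proposition
\ref{structure} applies to them.

Since $\|x-a\|^r-D^r\ge(\|x-a\|-D)^r$, the first inequality in \eqref{m2} shows
that the mass which $\psi$ assigns to points at a distance exceeding
$D+\eta^{2m}$ is $O(\eta^{2m})$ per point. Hence $\omega_a$ lies between the
volumes of $\cV_a^-$ and $\cV_a^+$, up to errors of mean $O(\eta^{2m})$. Now
average the formula of Lemma \ref{volume}. By Proposition \ref{structure}, the
errors $\mu_a^{2/3}$, $\bar\sigma_a\mu_a^{1/2}$ and $\epsilon_a^\pm\eta^m$ all
have mean $o(\eta^m)$. With \eqref{types},
$$
\av{\omega_a-1;q}=\av{L_a;q}+\tfrac14Y_q\eta^m+o(\eta^m)\,.
$$
On the other hand, the second inequality in \eqref{m2} gives
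$$
\av{\omega_a-1;q}=\bigl(\tfrac14+o(1)\bigr)(M-1)+O(\eta^{2m})\,.
$$
By Lemma \ref{average}, it follows first that $M-1=O(\eta^m)$, and then that all
$Y_q$ are equal. This contradicts Lemma \ref{volume}.

Finally, changing the norm by a factor in $[1-\delta,1+\delta]$ changes $d_r$ and
$Q_r$ by factors in that interval. So for small $\delta$ the conclusion persists
with $\varepsilon/2$.
\end{proof}

\begin{rem}
The norm has the form $\max_i|\phi_i|$ with finitely many linear functionals
$\phi_i$. Theorem \ref{main} therefore also applies to
$(\sum_i\phi_i^{2j})^{1/(2j)}$ for all large $j$. This norm is strictly convex,
and real-analytic away from $0$.
\end{rem}

\begin{cor}\label{cons}
For every norm as in Theorem \ref{main} the following hold.
\begin{enumerate}
\item[{\rm(i)}] $Q_r<Q_{r,u}$.
\item[{\rm(ii)}] For all large $n$, the weights of every best $n$-point
approximation of $\lambda$ satisfy $\sum_j|p_j-n^{-1}|\ge\varepsilon$. Its cells
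thus do not have asymptotically equal volumes, and Gersho's conjecture fails.
\item[{\rm(iii)}] Every lattice of covolume $1$, with Voronoi cell $\cV$,
satisfies $(\int_\cV\|x\|^r\,{\rm d}x)^{1/r}\ge Q_r+\varepsilon$.
\item[{\rm(iv)}] The entropy-constrained constant
$$
\liminf_{h\to\infty}e^{h/d}\inf\Bigl\{d_r(\lambda,\delta_x^p):
-\sum\nolimits_jp_j\log p_j\le h\Bigr\}
$$
is at most $e^{-\varepsilon^2/(2d)}Q_r$, and hence less than $Q_r$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), restrict the Voronoi cells of the
lattice to a large cube and rescale. The resulting weights satisfy
$\sum_j|p_j-n^{-1}|\to0$, so the first alternative of Theorem \ref{main} applies.
For (iv), by (ii) and Pinsker's inequality, best $n$-point approximations have
entropy at most $\log n-\varepsilon^2/2$.
\end{proof}

\section{Conclusion}\label{s7}

For Benford's Law, the gap between the unconstrained and the uniform quantization
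coefficient reflects the shape of the density \cite{BX}. Theorem \ref{main} shows
that from dimension six on, the geometry of the norm alone can produce such a
gap. Any proof of Gersho's conjecture, or of $Q_r=Q_{r,u}$, must therefore use
more about the Euclidean norm than its smoothness and strict convexity.

The gap obtained here is very small, and no attempt has been made to estimate it.
The Euclidean conjectures remain open for $d\ge3$, and so does the existence of a
counterexample among the norms on $\R^3$, $\R^4$ and $\R^5$. It would also be
interesting to know whether there is a norm for which no periodic configuration
attains $Q_r$. Aperiodic rules are a natural candidate. However, the comparison
in Proposition \ref{structure} is exact only up to $O(\eta^{2m})$, and this does
not exclude patterns of very long period.

\end{document}
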